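\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exciton Supersolid in Capacitively Coupled Two-Dimensional Josephson-Junction Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two capacitively coupled square Josephson-junction arrays have a supersolid ground state. In the Coulomb-blockade regime, with strong coupling between the arrays and a small ratio $C_1/C_0$ of junction to self-capacitance, this phase occupies the window $|n_g-1/4|<C_1/C_0$ of the gate charge. The edges of the window are exact to leading order. Inside it the total charge forms an incompressible checkerboard, the excitons have off-diagonal long-range order, and the phase correlations of each separate array decay exponentially. The proof treats the full Hamiltonian, without reduction to an effective spin or phase model.
\end{abstract}
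\pacs{74.50.+r, 74.81.Fa, 73.23.Hk}
\maketitle

Capacitively coupled arrays of ultrasmall Josephson junctions have attracted attention because the Coulomb blockade, which stops single Cooper pairs, still allows the cotunneling of excitons. These are particle-hole or particle-void pairs with one member on each array. Their condensation has been predicted in one and two dimensions~\cite{chains,planes} and studied numerically in ladders~\cite{ladder}. For two-dimensional arrays with gate charge $n_g$, Lee, Choi, and Choi~\cite{LCC} further suggested a supersolid (SS) phase near $n_g=1/2$, having both diagonal and off-diagonal long-range order (DLRO and ODLRO). Their argument replaces the system by a single quantum phase model, in which such a phase had been proposed~\cite{Otterlo}. The replacement is approximate, and it excludes a range around $n_g=1/4$. In two-component lattice bosons, counterflow superfluidity has since been predicted and observed~\cite{counterflow}, and supersolids have been found by mean-field and Monte Carlo methods~\cite{pairSS}. On the rigorous side, ODLRO is known for a single array without gate charge~\cite{WPS} and for hard-core bosons in an imposed staggered potential~\cite{ALSSY}. Both proofs use reflection positivity and a direct coupling between neighboring order parameters, neither of which is available for excitons at general $n_g$. We know of no published proof that the coupled arrays are ever supersolid.

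In this paper we give such a proof for the Hamiltonian of Ref.~\onlinecite{LCC}, keeping all charge states and the full range of the Coulomb interaction. The SS phase is found around $n_g=1/4$. It differs from the one suggested earlier in that the crystal is formed by the sum of the charges on the two arrays, while the condensate is formed by their difference. We first bound the exciton correlation from below by means of correlation inequalities. We then establish the charge order by a Peierls argument that needs no energy gap, and use the same estimate to show that single Cooper pairs do not condense.

Each array $\ell=1,2$ is a periodic $L\times L$ square lattice, with $L\ge8$ even. We label sites by $x$ and nearest-neighbor bonds by $b$, write $\nabla_b$ for the difference across $b$ and $|x-y|$ for the lattice distance, and set $\hbar=1$. The Hamiltonian reads
\begin{equation}\label{H}
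H=2e^2(n-n_g)\cdot\mathbb C^{-1}(n-n_g)-E_J\sum_{\ell,b}\cos\nabla_b\phi_\ell\equiv H_C+H_J ,
\end{equation}
where $n_\ell(x)=-i\partial/\partial\phi_\ell(x)$ and the capacitance matrix is given by
\begin{equation}
v\cdot\mathbb Cv=\sum_\ell\Big[C_0\sum_xv_\ell(x)^2+C_1\sum_b(\nabla_bv_\ell)^2\Big]+C_I\sum_x[v_1(x)-v_2(x)]^2 .
\end{equation}
By periodicity and charge conjugation we may take $0\le n_g\le1/2$. We use the parameters
\[
E_0=\frac{e^2}{2C_0},\qquad E_I=\frac{e^2}{2C_I},\qquad \eta=\frac{C_1}{C_0}>0,\qquad K^2=\frac{E_J^2}{32E_0E_I},
\]
and the variables $n_\pm=n_1\pm n_2$, $q=n_+-1/2$, $\vartheta=\phi_1-\phi_2$, and $N_+=\sum_xn_+(x)$. The exciton operator is $\psi_x=e^{i\vartheta_x}$. The letter $A$ denotes absolute constants, which may change from line to line.

Our result is the following. There is an absolute constant $K_0\ge2$, and for any $\delta,\varepsilon\in(0,1)$ there is a $c\in(0,1)$, such that if
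\begin{equation}\label{regime}
\eta\le c,\qquad E_J\le c\,\eta E_0,\qquad K\ge K_0 ,
\end{equation}
then every ground state has the properties below, for all $L$, $x$, and $y$.
\begin{itemize}
\item[(i)] For every $n_g$,
\begin{equation}\label{odlro}
\langle\psi_x\psi_y^\dagger\rangle\ge1-AK^{-1}\ln K\ge1/2 .
\end{equation}
\item[(ii)] If $|n_g-1/4|\le(1-\delta)\eta$, then $N_+=L^2/2$ exactly and
\begin{equation}\label{dlro}
(-1)^{|x-y|}\langle q_xq_y\rangle\ge1/4-\varepsilon .
\end{equation}
\item[(iii)] If $|n_g-1/4|\ge(1+\delta)\eta$, then $N_+=\bar nL^2$ exactly and $\langle[n_+(x)-\bar n]^2\rangle\le\varepsilon$. Here $\bar n=0$ for $n_g<1/4$ and $\bar n=1$ for $n_g>1/4$.
\item[(iv)] In both cases (ii) and (iii), for $|x-y|\ge4$,
\begin{equation}\label{decay}
0\le\langle e^{i[\phi_\ell(x)-\phi_\ell(y)]}\rangle\le e^{-|x-y|} .
\end{equation}
\end{itemize}
Statements (i) and (ii) together give the supersolid. For any small $\eta$ and $E_J/\eta E_0$, the conditions (\ref{regime}) are met by taking $C_I$ large. They imply $E_I\le E_J$.

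The total charge of each array is conserved by $H$ and by all the observables above. In a sector of fixed total charges, the Perron-Frobenius theorem shows that the lowest state $\Omega$ is unique and positive in the charge basis. It is therefore enough to consider such a state, with energy equal to the overall minimum $E$.

We begin with (i). On a finite-dimensional real vector space, consider the weight
\begin{equation}\label{W}
W(X)=\exp\Big[-\sum_jP_j(X)^2+\sum_kJ_k\cos Q_k(X)\Big],
\end{equation}
where $P_j$ and $Q_k$ are linear forms, $J_k\ge0$, and $\sum_jP_j^2$ is positive definite. Let $W'$ be obtained by adding constants $\alpha_j$ to $P_j$ and $\beta_k$ to $Q_k$. Duplicating the variables in the manner of Ginibre~\cite{Ginibre}, we have
\begin{equation}\label{kernel}
W(u-v)W'(u+v)=G(u)G(v)\exp\Big\{2\sum_kJ_k\cos\!\big[Q_k(u)+\tfrac{\beta_k}2\big]\cos\!\big[Q_k(v)+\tfrac{\beta_k}2\big]\Big\},
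\end{equation}
with $G(u)=\exp\{-2\sum_j[P_j(u)+\alpha_j/2]^2\}$. Expansion of the exponential shows that this is a positive semidefinite kernel in $(u,v)$.

Two inequalities follow for $\widehat W(a)=\int We^{ia(X)}/\int W$, which is real and even in the linear form $a$. First take $W'=W$. Up to a common factor, the integral of the kernel against $e^{i(a+a')(u)}e^{i(a'-a)(v)}$ is $\widehat W(a)\widehat W(a')$, and its integral against $e^{ia(u)}e^{-ia(v)}$ is $\widehat W(a)$. The Schwarz inequality thus gives
\begin{equation}\label{RSD}
\widehat W(a+a')\,\widehat W(a-a')\ge\widehat W(a)^2\,\widehat W(a')^2 .
\end{equation}
For Gaussian sums over lattices, this inequality and its proof are due to Regev and Stephens-Davidowitz~\cite{RSD}. Second, for any constant $\beta$,
\[
\cos a(u-v)-\cos[a(u+v)+\beta]=2\sin[a(u)+\beta/2]\sin[a(v)+\beta/2],
\]
which has a nonnegative integral against the kernel. Hence
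\begin{equation}\label{MMP}
|\widehat{W'}(a)|\le\widehat W(a),
\end{equation}
as in the inequality of Messager, Miracle-Sole, and Pfister~\cite{MMP}.

To apply these, choose a charge configuration $n^0$ in the sector of $\Omega$. Shifting $n$ by $n^0$ turns this sector into the neutral one, with gate charges $n_g-n^0$. Let $X$ be a real-valued phase path on $[-t_0,t_0]$ that starts at $\phi=0$, and let
\[
W(X)=\exp\Big\{-\int dt\,\Big[\frac{\dot\phi\cdot\mathbb C\dot\phi}{8e^2}-E_J\sum_{\ell,b}\cos\nabla_b\phi_\ell\Big]\Big\}.
\]
We discretize time, so that $W$ has the form (\ref{W}), and send the time step to zero before taking $t_0\to\infty$. Put $a(X)=-(n_g-n^0)\cdot\phi(t_0)$ and $a'(X)=\vartheta_x(0)-\vartheta_y(0)$. By the Feynman-Kac formula, with $O=\psi_x\psi_y^\dagger$ and the shifted Hamiltonian,
\[
\frac{\widehat W(a\pm a')}{\widehat W(a)}\to\frac{(e^{-t_0H}O^{\pm1}e^{-t_0H}1)(0)}{(e^{-2t_0H}1)(0)} .
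\]
The constant function $1$ lies in the neutral sector and $\Omega$ is positive, so both ratios tend to $\langle O\rangle\ge0$. Equation (\ref{RSD}) now yields $\langle O\rangle\ge\lim\widehat W(a')$, and the gate charge has dropped out.

The next step is to distribute the charging energy over the bonds, so that cotunneling can be treated on each bond separately. Let $\chi_b=\nabla_b(\phi_1+\phi_2)/2$ and $\zeta_b=\nabla_b\vartheta/2$. The Josephson energy of a bond is then $-2E_J\cos\chi_b\cos\zeta_b$. Since $\sum_b(\nabla_bv)^2\le8\sum_xv_x^2$, we have
\begin{equation}\label{split}
\frac{\dot\phi\cdot\mathbb C\dot\phi}{8e^2}=\sum_b\Big[\frac{\dot\chi_b^2}{64E_0}+\frac{\dot\zeta_b^2}{64E_I}\Big]+\sum_x\frac{\dot\vartheta_x^2}{32E_I}+(\text{a sum of squares of linear forms}).
\end{equation}
Divide time into slabs of length $\tau=1/KE_I$ centered at the times $j\tau$. We enlarge the space of paths by regarding as independent variables the pair of paths $(\chi_b,\zeta_b)$ on each bond in each slab, the path $\vartheta_x$ on each site, and each of the remaining linear forms. The same action defines a product measure on the enlarged space, whose mean we denote by $\mathsf E$. To normalize it, we give the initial values of $\chi_b$ and $\zeta_b$ in each slab a Gaussian factor whose width is sent to infinity. In that limit these values are uniform modulo $2\pi$ and the physical weight is unchanged.

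The physical paths form a subspace of the enlarged space, and on each translate of this subspace the weight is of the type $W'$. Suppose that $R(Y+X)=e^{ia'(X)}R(Y)$ for all $Y$ and all physical $X$. Integrating first along the translates and using Eq.~(\ref{MMP}), we obtain
\begin{equation}\label{est}
|\mathsf ER|\le\widehat W(a')\,\mathsf E|R| .
\end{equation}

We construct $R$ as in the synchronization method of Abbe \emph{et al.}\ and of Garban and Spencer~\cite{GS}. On the lattice of points $(x,j\tau)$, assign $e^{2i\zeta_b(j\tau)}$ to each spatial edge and $e^{i[\vartheta_x(j\tau+\tau)-\vartheta_x(j\tau)]}$ to each temporal edge, with complex conjugates for the reversed edges. These variables are independent and have real means $\lambda_s$ and $\lambda_t=e^{-8E_I\tau}=e^{-8/K}$. Divide each by its mean, multiply along a path from $(y,0)$ to $(x,0)$, and average over a random path to be chosen below. The resulting $R$ transforms as required and has $\mathsf ER=1$.

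The mean $\lambda_s$ is the expectation of $\cos2\zeta$ in the state $\Phi=e^{-\tau h/2}1$ of the two-rotor Hamiltonian
\[
h=16E_0p_\chi^2+16E_Ip_\zeta^2-2E_J\cos\chi\cos\zeta ,
\]
where the measure on the two angles is normalized to one. Let $g_0$ and $-J$ be the ground state and energy of $16E_0p_\chi^2-2E_J\cos\chi$, and let $J_0=E_J^2/E_0$. Because $E_J\le E_0$, the trial function $1+(E_J/8E_0)\cos\chi$ gives $J\ge J_0/9$. Also $h\ge-J|\cos\zeta|$, so that
\begin{equation}\label{hlow}
h+J\ge(J_0/36)(1-\cos2\zeta).
\end{equation}
For an upper bound, note that $z(t)=\langle1|e^{-th}|1\rangle$ is log-convex with $z(0)=1$. If $g$ is normalized and $0\le g\le g_{\max}$, positivity of $e^{-\tau h}$ and Jensen's inequality give
\[
\langle h\rangle_\Phi\le-\tau^{-1}\ln z(\tau)\le\langle h\rangle_g+2\tau^{-1}\ln g_{\max} .
\]
In the state $g_0$ we have $16E_0\langle p_\chi^2\rangle\le2E_J\langle\cos\chi\rangle\le4E_J\langle p_\chi^2\rangle^{1/2}$. The first inequality holds because the energy is negative, and the second follows on separating the constant Fourier component of $g_0$. Hence $\langle p_\chi^2\rangle^{1/2}\le E_J/4E_0$, which implies $2E_J\langle\cos\chi\rangle\le J_0$ and, by summing the Fourier series, $g_0\le2$. Take for $g$ the product of $g_0(\chi)$ and a bump of width $K^{-1/2}$ at $\zeta=0$. Then $\langle h\rangle_g+J\le A(J_0/K+E_IK)$ and $g_{\max}\le AK^{1/4}$. Since $1/\tau=E_IK=J_0/32K$, Eq.~(\ref{hlow}) leads to
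\begin{equation}\label{lambda}
\lambda\equiv\min(\lambda_s,\lambda_t)\ge1-AK^{-1}\ln K .
\end{equation}

It remains to choose the random path so that two independent copies seldom meet. We use a version, pinned at both ends, of the unpredictable paths of Ref.~\onlinecite{BPP}. By symmetry let $x-y=(l,l')$ with $0\le l'\le l\le L/2$ and $l\ge1$. Define a random profile on $[0,l]$ by
\[
f(s)=\frac1{13}\sum_{k\ge0}\sum_{i}\xi_{ki}\,2^{3k/4}\max(0,\,1-|2^{-k}s-i|),
\]
where only the tent functions supported in $[0,l]$ are kept, and the $\xi_{ki}$ are independent and uniform on $[-1,1]$. It vanishes at both ends, and its slope is at most $(2/13)\sum_k2^{-k/4}<1$. With two independent profiles $f_1$ and $f_2$, the path visits the points $(s,\lfloor l's/l+f_1(s)\rfloor,\lfloor f_2(s)\rfloor\tau)$ for $s=0,\dots,l$. It goes from each to the next by at most two transverse steps, at most one temporal step, and one forward step.

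Two such paths share at most four edges at a given $s$. They share none unless $s$ is a \emph{contact}, meaning that their corresponding profiles differ there by at most 5 (modulo $L$ for $f_1$). Consider contacts at $s_1<\dots<s_p$, and set $\Delta_i=\min(s_i-s_{i-1},\,l-s_i)$ with $s_0=0$. If $\Delta_i\ge2$, choose $k$ with $2^{k+1}\le\Delta_i<2^{k+2}$. The tent of scale $k$ centered nearest to $s_i$ is at least $1/2$ at $s_i$, is supported in $[0,l]$, and vanishes at $s_1,\dots,s_{i-1}$. We integrate over its coefficients in $f_1$ and $f_2$, in the order $i=p,\dots,1$. This bounds the probability of all $p$ contacts by $\prod_iA(1+\Delta_i)^{-3/2}$, whose sum over $s_1<\dots<s_p$ is at most $A^p$.

In $\mathsf E|R|^2$, an edge used by only one of the two paths contributes 1, and a shared edge contributes at most $\lambda^{-2}$ in modulus. Each contact therefore costs at most $\lambda^{-8}$, and
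\[
\mathsf E|R|^2\le\sum_{p\ge0}A^p(\lambda^{-8}-1)^p .
\]
Equation (\ref{est}) gives $\widehat W(a')\ge(\mathsf E|R|^2)^{-1/2}$. Together with Eq.~(\ref{lambda}), this proves (i) for large enough $K_0$.

We now turn to the charges. With $C$ denoting the capacitance matrix of a single array, the variables $n_+$ and $n_-$ interact through $e^2C^{-1}$ and $e^2(C+2C_I)^{-1}$, respectively. Up to a constant,
\[
H_C=\sum_x[U_0q_x^2-\mu q_x+V_0n_-(x)^2]+\sum_{\{x,y\}}[U(x-y)q_xq_y+V(x-y)n_-(x)n_-(y)],
\]
where $\mu=8E_0(n_g-1/4)$ and $V_0\le E_I$. Expanding the inverses in powers of the adjacency matrix, we find $U_0=2E_0[1+O(\eta)]$, the nearest-neighbor value $U_1=4\eta E_0[1+O(\eta)]$, and
\[
\sum_{|z|\ge2}2^{|z|}U(z)\le A\eta U_1,\qquad\sum_{z\ne0}2^{|z|}V(z)\le A\eta V_0 ,
\]
with $U,V\ge0$. For small $c$ we thus have $|\mu|\le(2-\delta)U_1$ in case (ii) and $|\mu|\ge(2+\delta)U_1$ in case (iii).

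Write $q=\bar q+r$, where $\bar q=\pm1/2$ has the sign of $q$ and $r$ is an integer. Again up to a constant,
\begin{equation}\label{decomp}
H_C=\mathcal E+\sum_xF_x+\sum_{\{x,y\}}w_{xy},\qquad\mathcal E=U_1\sum_{\langle xy\rangle}\bar q_x\bar q_y-\mu\sum_x\bar q_x .
\end{equation}
Since $|\mu|\le2E_0$, the on-site term $F_x=U_0(r_x^2+|r_x|)-\mu r_x+V_0n_-(x)^2$ is at least $U_0r_x^2/2+V_0n_-(x)^2$. Using $|q_xq_y-\bar q_x\bar q_y|\le r_x^2+r_y^2$, we can bound the remainder by
\begin{equation}\label{rem}
|w_{xy}|\le\nu(x-y)(F_x+F_y+U_1),\qquad\sum_z2^{|z|}\nu(z)\le A\eta .
\end{equation}

The excitons are condensed, so we cannot expand about a gapped classical state. Instead we bound $H-E$ from below by rearranging charges. Peierls arguments based on energy bounds have been developed by Fr\"ohlich and Lieb and, for gapless magnets, by Yin and Lucas~\cite{Peierls}. Here the broken symmetry is a translation, and the charges are unbounded.

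Let $N$ be a set of sites. Consider a map $T$ of charge configurations that moves the charges outside $N$ to distinct sites, keeping neighbors adjacent. It fills the $|N|$ remaining sites with prescribed charges $(n_1,n_2)=(0,0)$ or $(1,0)$. Then, as quadratic forms,
\begin{equation}\label{move}
H-E\ge H_C(n)-H_C(Tn)-16E_J|N| .
\end{equation}
To see this, restrict $H$ to states with the prescribed charges on the filled sites. The restriction is at least $E$. After relabeling, it consists of $H_C(Tn)$, the Josephson terms of the bonds not touching $N$, and those of at most $4|N|$ other bonds. The Josephson term of a bond has norm at most $2E_J$. Removing these other bonds and restoring the ones that touch $N$ gives Eq.~(\ref{move}).

We first use this to control large charges. Set $\omega_x=2^{-{\rm dist}(x,N)}$ and $F_N=\sum_x\omega_xF_x$, noting that $\sum_x\omega_x\le9|N|$ and $\omega_x\le2^{|x-y|}\omega_y$. Apply Eq.~(\ref{move}) to the map that moves nothing and resets the sites with $\omega_x>t$ to the value $q=\pm1/2$ favored by $\mu$, and average over $0<t<1$. Each reset site gains at least $F_x-V_0-2U_1$ from the first two terms of Eq.~(\ref{decomp}). By Eq.~(\ref{rem}), the last term changes on average by at most $A\eta(F_N+U_1|N|)$. For small $c$ we conclude that
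\begin{equation}\label{large}
F_N\le2(H-E)+AU_1|N| .
\end{equation}

Next let $D$ be a set of sites, possibly empty, and let $N$ contain both ends of every bond leaving $D$. Let $T$ translate the charges in $D\setminus N$ by a fixed unit vector $\hat e$ and leave those outside $D\cup N$ in place. By translation invariance, the terms $w_{xy}$ of pairs within either of these two sets cancel in Eq.~(\ref{move}). Every other pair, before or after the move, involves only charges originating within distance $|x-y|+2$ of $N$. The sum of these terms is again at most $A\eta(F_N+U_1|N|)$, while $\sum_xF_x$ increases by at most $V_0|N|$. Eliminating $F_N$ by Eq.~(\ref{large}) and using $H-E\ge0$, we arrive at
\begin{equation}\label{ising}
2(H-E)\ge\mathcal E(n)-\mathcal E(Tn)-AcU_1|N| .
\end{equation}

For small $c$, these inequalities give a lower bound on $H-E$ in the presence of each of three kinds of defect. First, on configurations with $r\ne0$ throughout $N$, Eq.~(\ref{large}) gives $H-E\ge U_1|N|$. Second, in case (iii), changing one $\bar q_x$ to its favored value lowers $\mathcal E$ by at least $|\mu|-2U_1\ge\delta U_1$. On configurations with the disfavored value throughout $N$, Eq.~(\ref{ising}) then gives $H-E\ge\delta U_1|N|/4$.

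The third defect is a domain wall in case (ii), which we remove by Dobrushin's shift~\cite{Dobrushin}. Let $\sigma_x=2(-1)^{|x|}\bar q_x$. Call a bond \emph{broken} if $\sigma$ differs at its ends, that is, if both ends have the same $\bar q$. Up to a constant, $\mathcal E$ is the sum over the broken bonds of $U_1/2-\mu\bar q/2\ge\delta U_1/4$. Two broken bonds are adjacent if they are sides of one plaquette. For a given configuration, let $\gamma$ be a union of connected components of broken bonds that forms the boundary of a set $D$. Let $N$ consist of the corners of the plaquettes with a side in $\gamma$, so that $|N|\le6|\gamma|$, and let $\sigma^N$ be the pattern on $N$.

For any configuration agreeing with $\sigma^N$, reversing $\sigma$ on $D$ produces a pattern $\tilde\sigma$ with the same broken bonds except for $\gamma$. In particular, $\tilde\sigma$ is constant on every plaquette with a side in $\gamma$. Define the new pattern to be $\tilde\sigma_{x-\hat e}$ for $x\in D$ and $\tilde\sigma_x$ otherwise. This is realized by a map $T$ of the above type, because translation by $\hat e$ reverses $\sigma$ and the values on the filled sites are determined by $\sigma^N$.

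Bonds outside $D$ are unchanged. A bond inside $D$ copies its translate by $-\hat e$, which is unbroken in $\tilde\sigma$ unless it too lies inside $D$. A bond of $\gamma$ with inner end $x$ is broken in the new pattern only if it is $(x,x+\hat e)$ and $(x-\hat e,x)$ is a broken bond inside $D$. Thus every new broken bond is a copy, with the same $\bar q$, of a distinct old one not in $\gamma$, and $\mathcal E$ is lowered by at least $\delta U_1|\gamma|/4$. Each site of $N$ at which a configuration departs from $\sigma^N$ alters $\mathcal E(n)$ by at most $4U_1$ and leaves $Tn$ unchanged. Therefore
\begin{equation}\label{wall}
H-E\ge\delta U_1|\gamma|/32
\end{equation}
on the configurations that differ from $\sigma^N$ at no more than $\delta|\gamma|/32$ sites.

We convert these energy bounds into bounds on charge histories. Let $\mathcal T=e^{-\tau'(H-E)}$ with $\tau'=(E_JU_1)^{-1/2}$, so that $E_J\tau'\to0$ and $U_1\tau'\to\infty$ as $c\to0$. In the charge basis, the elements of $\mathcal T$ are sums of nonnegative weights over histories of Cooper-pair hops. By the \emph{norm} of a class of histories we mean the operator norm of the sum restricted to that class. It is monotone and subadditive, and it obeys two bounds. Histories confined to configurations on which $H-E\ge\Delta$ have norm at most $e^{-\tau'\Delta}$. Histories with at least $k$ hops on a set $B$ of bonds have norm at most $(E_J\tau')^ke^{2|B|}$. The latter follows by multiplying $E_J$ on $B$ by $1/E_J\tau'$, which lowers the ground-state energy by at most $2|B|/\tau'$.

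Let $m=1$ in case (ii) and $m=2\bar n$ in case (iii). Call a bond $\langle xy\rangle$ \emph{bad} in a history if one of its ends takes part in a hop, or if initially $n_+(x)+n_+(y)\ne m$. We claim that for every set $S$ of bonds
\begin{equation}\label{key}
\|\text{all bonds of }S\text{ are bad}\|\le\kappa^{|S|},
\end{equation}
where $\kappa\to0$ as $c\to0$ at fixed $\delta$, uniformly in $L$.

A bad bond has a hop at one end, or an end that keeps a defect of the first or of the second kind throughout, or else, in case (ii), it is initially broken. One of these four possibilities applies to at least $|S|/4$ bonds. The first requires at least $|S|/28$ hops on at most $7|S|$ bonds. The second and third require a static defect on at least $|S|/16$ sites, which can be chosen in at most $4^{|S|}$ ways. The two bounds above settle these cases.

In the last case, choose the initially broken subset $S'\subset S$ in at most $2^{|S|}$ ways. Let $\gamma$ be the union of those components of the initially broken bonds that meet $S'$ or have at least $L$ bonds. The omitted components are too short to wind around the torus, so each is a boundary, and hence so is $\gamma$. For each of the at most $2^{6|\gamma|}$ patterns $\sigma^N$, either Eq.~(\ref{wall}) applies throughout the history, or there are at least $\delta|\gamma|/64$ hops on the at most $24|\gamma|$ bonds touching $N$. The histories with given $\gamma$ therefore have norm at most $\kappa_1^{2|\gamma|}$, with $\kappa_1\to0$ as $c\to0$. At most $A^k$ connected sets of $k$ bonds contain a given bond, and $|\gamma|\ge|S'|$, so
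\[
\sum_\gamma\kappa_1^{2|\gamma|}\le\kappa_1^{|S'|}\exp\Big[|S'|\sum_{k\ge1}(A\kappa_1)^k+2L^2\sum_{k\ge L}(A\kappa_1)^k\Big]\le\kappa_1^{|S'|}e^{|S'|+1}.
\]
This proves Eq.~(\ref{key}).

The charge order now follows. Since $\mathcal T\Omega=\Omega$, in case (ii) the ground-state probability that all bonds of $S$ are broken is at most $\kappa^{|S|}$. If $\sigma_x\ne\sigma_y$, either there is a connected set of $L$ broken bonds, or a contractible wall of some length $k$ surrounds $x$ or $y$ and so passes within distance $k$ of it. The probability of this is at most
\[
2L^2(A\kappa)^L+\sum_{k\ge4}Ak^2(A\kappa)^k\le A\kappa .
\]
The expectation of Eq.~(\ref{large}) with $N=\{x\}$ gives $\langle r_x^2\rangle\le A\eta$. The left side of Eq.~(\ref{dlro}) is thus at least $1/4-A(\kappa+\eta)$, as required. In case (iii), the expectation of Eq.~(\ref{ising}) with $N=\{x\}$ shows that $\bar q_x$ is disfavored with probability at most $Ac/\delta$. With the bound on $\langle r_x^2\rangle$, this gives $\langle[n_+(x)-\bar n]^2\rangle\le\varepsilon$.

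Finally, we prove (iv) and the values of $N_+$ by a world-line argument, similar in spirit to that for the Mott phase in Ref.~\onlinecite{ALSSY}. Cover the lattice by columns of horizontal dimers, and expand $\langle\Omega|\mathcal T^MO'\mathcal T^M|\Omega\rangle$ in histories, where $O'$ is the unitary operator in Eq.~(\ref{decay}) and $M$ is large. A \emph{block} is a dimer during one of the $2M$ time steps, and it is bad if its bond is bad in that step. We also count as bad the two blocks containing $x$ and $y$ at whose end $O'$ acts.

A good block holds charge $m$ throughout and exchanges none. Consider a face-connected cluster of bad blocks that touches neither the first nor the last step. Each of its vertical runs begins and ends with charge $m$, so the cluster cannot receive any net charge. The cluster of the block of $x$ must therefore reach either the block of $y$ or an extreme time step. In both cases it contains a self-avoiding chain of $k=\lceil(|x-y|-3)/2\rceil\ge|x-y|/5$ further bad blocks, starting next to the block of $x$ and excluding that of $y$. There are at most $6^k$ such chains. Applying Eq.~(\ref{key}) in each time step bounds the correlation by $(6\kappa)^k$, which gives Eq.~(\ref{decay}).

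Similarly, suppose that $N_+\ne mL^2/2$, and omit $O'$. The excess charge must then be carried by a cluster joining the first step to the last, so that $1\le L^2(6\kappa)^{2M}$ for all $M$. This is impossible, and the proof of (i)--(iv) is complete.

The resulting phase diagram at large $K$ is shown in Table~\ref{tab}. Within each of its three ranges $N_+$ is pinned, and since the gate voltage couples only to $N_+$, the ground states do not change with $n_g$. In the middle range $\Omega$ is translation invariant and $\langle q_x\rangle=0$, so Eq.~(\ref{dlro}) describes spontaneous order. One sublattice predominantly has $n_+=1$ and carries particle-void pairs, while the other has $n_+=0$ and carries particle-hole pairs. Equation (\ref{odlro}) shows that the two kinds of pair form one condensate. Moreover, $\psi_x$ commutes with every $q_y$, and for small $c$ and large $K$ both $\langle\psi_x\psi_y^\dagger\rangle$ and $\langle\sigma_x\sigma_y\rangle$ are close to their maximum value 1 for all pairs of sites. The two orders are therefore present simultaneously, and cannot be attributed to phase separation or to a mixture of a solid with a superfluid.

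\begin{table}[h]
\caption{Ground states under the conditions (\ref{regime}), for $0\le n_g\le1/2$. SC$'$ is the name used in Ref.~\onlinecite{LCC} for the phase in which transport occurs by cotunneling.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$n_g-1/4$ & $N_+/L^2$ & Exciton ODLRO & Single-array ODLRO & Phase\\ \hline
$\le-(1+\delta)\eta$ & 0 & yes & no & SC$'$\\
between $\pm(1-\delta)\eta$ & 1/2, checkerboard & yes & no & SS\\
$\ge(1+\delta)\eta$ & 1 & yes & no & SC$'$
\end{tabular}
\end{ruledtabular}
\end{table}

Some questions remain open. We have not evaluated $c$ and $K_0$, and we do not determine the charge order in the two thin strips at the edges of the window. The supersolid suggested in Ref.~\onlinecite{LCC} near $n_g=1/2$ would involve ordering of $n_-$ at small $K$. Our bounds neither confirm nor exclude it.

In conclusion, we have proved that two capacitively coupled Josephson-junction arrays possess a supersolid phase at zero temperature, and have located its boundaries at $n_g=1/4\pm C_1/C_0$ to leading order. In this phase an incompressible checkerboard of the total charge coexists with an exciton condensate produced by cotunneling, while neither array has phase order of its own.

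\end{document}
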